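# Complete control of the relative motion of trapped one-dimensional bosons by a driven contact interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which excitations of bosons in a one-dimensional harmonic trap can be produced by varying only the strength of their contact interaction. For every atom number, parity is the only restriction on the relative motion. With the coupling confined to any interval, however narrow, every parity-conserving unitary can be approximated on any finite set of states, in a norm that also controls the energy. One pulse can perform independent tasks for different atom numbers. Starting from zero coupling, a sequence of weak resonant sinusoidal pulses suffices despite the equidistant spectrum. Its duration is of the order of the inverse amplitude, which is optimal. The proof first isolates all two-body operators and then builds the many-body ones by adding one atom at a time.

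## I. Introduction

Feshbach and confinement-induced resonances allow the coupling between ultracold atoms to be changed in real time [1,2], and traps can be loaded with a chosen small number of atoms [3]. In a harmonic trap such a modulation acts on the relative motion alone. It is natural to ask how much of that motion this single control can steer.

Brouzos and Schmelcher [4] studied the question numerically for one-dimensional bosons under the drive $g(t)=g_0+\Delta g\sin^2\omega t$. For two atoms at intermediate coupling they found complete transfer to the first excited relative state. For three atoms they found predominant excitation of a breathing-type state. At $g_0=0$ the equidistant spectrum spoiled the selectivity. So did strong driving, which accelerated the atoms instead. Later work designed interaction ramps for particular few-body states [5,6]. Li and Sowiński [7] showed numerically, for three fermions, that a pulse can reach ground states of couplings outside its own range.

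The rigorous results on control by a contact term concern, to our knowledge, a single particle. Mantile [8] studied local controllability in a box. Balmaseda, Lonigro and Pérez-Pardo [9] proved approximate state-to-state controllability for singular perturbations under the non-resonance conditions of Ref. [10], and applied it to a particle in a box with a central $\delta$ barrier. Controls of rank one are treated in Ref. [11]. These results do not decide the many-body problem. At $g=0$ all gaps are integers and the levels are degenerate. At finite $g\neq0$ the spectrum is known explicitly only for two atoms [12]. From three atoms on, the interaction has infinite rank.

Here we prove that the relative motion is completely controllable for every atom number and every window of couplings, with no assumption on the spectrum. The main step is to determine the Lie algebra generated by the resonant components of the contact interaction. We also use established ideas: resonant averaging [10,13], reversal of time by recurrence [14,15], and the generation of new operators by commutators of polynomials or exponentials [16,17]. The propagator is constructed with Kato's smoothness method [18] and an integral equation of the kind used for one particle in Ref. [19].

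Section II contains the model and the results. Section III treats the motion of a pair, and Section IV passes to higher atom numbers. Sections V and VI prove the two theorems, and Section VII concludes. The propagator is constructed in the Appendix.

## II. Model of the driven interaction and results

In oscillator units the relative motion of $N$ bosons is governed by

$$H(g)=H_0+gW,\qquad W=\sum_{i<j}\delta(x_i-x_j).\tag{1}$$

Here $H_0$ is the isotropic oscillator on $X_N=\{x\in\mathbb R^N:\sum_ix_i=0\}$. The state space $\mathcal H_N$ consists of the symmetric functions in $L^2(X_N)$. To treat several atom numbers exposed to one pulse, we fix any $N_*\ge2$ and work on

$$\mathcal H=\bigoplus_{N=2}^{N_*}\mathcal H_N .$$

Constants may depend on $N_*$.

An *oscillator state of level* $M$ is an eigenvector of $H_0$ in some $\mathcal H_N$ with eigenvalue $M+(N-1)/2$. Its parity under $x\to-x$ is $(-1)^M$. Each level is finite-dimensional. A *sector* is a subspace of fixed $N$ and fixed parity. The states of finite energy form the space $Q=D(H_0^{1/2})$, with norm $\|\psi\|_Q=\|H_0^{1/2}\psi\|$. We write $B(Q)$ for the bounded operators on $Q$, and $W(t)=e^{itH_0}We^{-itH_0}$.

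The following facts are proved in the Appendix.

**Lemma 1.** *For real $g$, $H(g)$ is self-adjoint and bounded below, with compact resolvent and form domain $Q$. Every bounded measurable pulse $g:[0,T]\to\mathbb R$ has a unitary propagator $U_g$, which for step functions is the usual product of exponentials. Moreover:*

*(i) If $g_k\to g$ weak-$*$ in $L^\infty[0,T]$, then $\|U_{g_k}-U_g\|\to0$.*

*(ii) For $T\le4\pi$ and $\|g\|_\infty\le1$, in operator norm,*

$$e^{iTH_0}U_g=1-i\int_0^Tg(t)W(t)\,dt+O(\|g\|_\infty^2).$$

*The integral, defined by its matrix elements, has norm $O(\|g\|_\infty)$.*

*(iii) For $0\le t\le\pi$, the operator $\Omega_t(g)=e^{itH_0}e^{-itH(g)}$ is a real-analytic $B(Q)$-valued function of the constant $g\in\mathbb R$. Its derivative at $g=0$ is $-iJ(t)$, where $J(t)=\int_0^tW(s)\,ds$ is norm-continuous in $B(Q)$.*

Every $U_g$ preserves each sector. Our main result says that this is the only constraint.

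**Theorem 1.** *Let $g_0\in\mathbb R$, $\Delta g>0$ and $I=[g_0,g_0+\Delta g]$. Let $V$ be any unitary on $\mathcal H$ that preserves each sector. Let $\psi_1,\dots,\psi_r\in\mathcal H$ and $\varepsilon>0$.*

*(a) If all $\psi_j$ and $V\psi_j$ lie in $Q$, there are a time $T$ and a step function $g:[0,T]\to I$ with*

$$\|U_g\psi_j-V\psi_j\|_Q<\varepsilon,\qquad j=1,\dots,r.$$

*(b) For arbitrary $\psi_j$ the same holds in the norm of $\mathcal H$. In this case the step function can be chosen to take only the two values $g_0$ and $g_0+\Delta g$. Alternatively, $g:[0,T]\to I$ can be chosen smooth and equal to $g_0$ near both ends.*

The second result uses the driving law of Ref. [4] at $g_0=0$, with adjustable phases.

**Theorem 2.** *Let $V$, $\psi_j$ and $\varepsilon$ be as in Theorem 1(b). There is a finite list of integers $k_l\ge1$, phases $\varphi_l$ and numbers $\tau_l>0$ with the following property. For all sufficiently small $\Delta g$, the successive pulses*

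$$g(t)=\Delta g\,\sin^2(k_lt+\varphi_l),\qquad\text{of duration }4\pi\left\lfloor\frac{\tau_l}{4\pi\Delta g}\right\rfloor,\tag{2}$$

*give $\|U_g\psi_j-V\psi_j\|<\varepsilon$ for all $j$. The total time is at most $\sum_l\tau_l/\Delta g$.*

*Conversely, there is $c>0$ such that any pulse with $|g|\le\Delta g\le1$ needs a time $T\ge c/\Delta g-1$ to bring a normalized oscillator state within distance $1$ of an orthogonal one.*

## III. Relative motion of a pair and resonant components

For a pair $\alpha=(i,j)$, consider the oscillator mode with coordinate $(x_i-x_j)/\sqrt2$. Bosonic states contain only even states of this mode. Let $|n\rangle_\alpha$ be the state with $2n$ quanta, taken positive at the origin. The values of the Hermite functions at zero give

$$\delta(x_i-x_j)=\sum_{n,n'\ge0}w_nw_{n'}\,|n\rangle\langle n'|_\alpha,\qquad w_n^2=\frac{1}{\sqrt{2\pi}}\,4^{-n}\binom{2n}{n}.\tag{3}$$

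The $w_n$ are positive and decreasing, and $w_n^2$ is of order $(n+1)^{-1/2}$. Consequently

$$W(t)=\sum_{m\in\mathbb Z}e^{2imt}W_m,\qquad W_m=\sum_\alpha W_m^\alpha,\qquad W^\alpha_m=\sum_nw_{n+m}w_n\,|n+m\rangle\langle n|_\alpha,\tag{4}$$

where terms with a negative index are omitted. Each $W_m$ is bounded and raises the level by $2m$, and $W_m^*=W_{-m}$.

Let $\mathcal D$ be the linear span of the oscillator states. Let $\mathcal A_m$ be the space of all linear maps on $\mathcal D$ that conserve $N$ and raise the level by $2m$, and put $\mathcal A=\bigoplus_m\mathcal A_m$. The $W_m$ generate a complex Lie algebra $\mathfrak L=\bigoplus_m\mathfrak L_m$, with $\mathfrak L_m\subset\mathcal A_m$. It consists of finite combinations of iterated commutators, so its elements are bounded.

**Proposition.** *For every $X\in\mathcal A_m$ and every $M$, some $Y\in\mathfrak L_m$ agrees exactly with $X$ on all levels up to $M$.*

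The proof occupies this section and the next. Let $\overline{\mathfrak L}_m$ be the set of $X\in\mathcal A_m$ that can be matched in this way for every $M$, and put $\overline{\mathfrak L}=\bigoplus_m\overline{\mathfrak L}_m$. This is a Lie algebra, because the action of a commutator on a given level involves only finitely many levels of its factors.

A *test functional* is a finite linear combination of matrix elements $X\mapsto\langle\phi,X\chi\rangle$, where $\phi$ and $\chi$ are oscillator states in the same sector. By finite-dimensional linear algebra, $X\in\mathcal A$ lies in $\overline{\mathfrak L}$ if and only if every test functional that vanishes on $\mathfrak L$ vanishes on $X$. We must therefore show that such a functional is zero.

**Lemma 2.** *Every pair operator $T_{n+m,n}=\sum_\alpha|n+m\rangle\langle n|_\alpha$ lies in $\overline{\mathfrak L}$.*

*Proof.* Fix $m$ and consider $[W_{m-k},W_k]$ as $k\to\infty$, between fixed oscillator states $\chi$ and $\phi$ of levels $M$ and $M'=M+2m$. For large $k$ we have $W_{m-k}\chi=0$. Hence

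$$\langle\phi,[W_{m-k},W_k]\chi\rangle=\sum_{\alpha,\beta}\langle W^\beta_{k-m}\phi,\,W_k^\alpha\chi\rangle .$$

The terms with $\alpha\ne\beta$ are exponentially small. Both vectors have $d=M+2k$ quanta. In $W^\alpha_k\chi$ at most $M$ quanta are outside mode $\alpha$. In $W^\beta_{k-m}\phi$ at most $M'$ quanta are outside mode $\beta$.

Regard the states with $d$ quanta as tensors in $(\mathbb C^{N-1})^{\otimes d}$, and let $\Pi_\alpha$ project $\mathbb C^{N-1}$ onto mode $\alpha$. Different pair modes have overlap $0$ or $\pm\frac12$, so $\|\Pi_\alpha\Pi_\beta\|\le\frac12$. The projection onto "at most $M$ quanta outside $\alpha$" is a sum of at most $(d+1)^M$ tensor products, each with at least $d-M$ factors $\Pi_\alpha$. Its product with the corresponding projection for $\beta$ therefore has norm at most

$$(d+1)^{M+M'}\,2^{-(d-M-M')}.$$

The $W_k^\alpha$ are uniformly bounded, so these terms are $O(2^{-k})$.

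Now let $\Lambda$ be a test functional that vanishes on $\mathfrak L$, and put $\ell_n=\Lambda(T_{n+m,n})$. Only finitely many $\ell_n$ are nonzero. The terms with $\alpha=\beta$ give

$$0=\Lambda([W_{m-k},W_k])=\sum_n\ell_n\,w_{n+m}w_n\,w_{n+k}^2+O(2^{-k}).\tag{5}$$

By Eq. (3),

$$\frac{w_{n+k}^2}{w_k^2}=\prod_{j=1}^n\frac{k+j-\frac12}{k+j}=:r_n(k).$$

Thus $\sum_n\ell_nw_{n+m}w_nr_n(k)$ is a rational function of $k$ that decays faster than every power along the integers. It must vanish identically. The $r_n$ are linearly independent, since for $n\geq1$ the function $r_n$ has a pole at $k=-n$ that $r_0,\dots,r_{n-1}$ lack. Hence every $\ell_n$ is zero. ∎

The zero range of the interaction is what makes this work. Exciting one pair to a high level and de-exciting it again has a power-law amplitude. De-exciting a different pair is exponentially suppressed.

## IV. Higher atom numbers

Let $a_i^\dagger$ and $a_i$ be the ladder operators of atom $i$, and put $Z_\nu=\{u\in\mathbb C^\nu:\sum_pu_p=0\}$. For $u,v\in Z_N$ define

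$$D(u,v)=e^{u\cdot a^\dagger}e^{v\cdot a},\qquad\text{so that}\qquad D(u,v)D(u',v')=e^{v\cdot u'}D(u+u',v+v').\tag{6}$$

The dot product is bilinear. These are formal power series in $(u,v)$ whose coefficients act on the relative motion only.

For $\nu\ge2$ and $u,v\in Z_\nu$, define on each $\mathcal H_N$ the $\nu$-body generating function

$$E_\nu(u,v)=\sum_{\epsilon=\pm}\ \sum_\iota D(\epsilon\,\iota u,\ \epsilon\,\iota v).\tag{7}$$

Here $\iota$ runs over the injections $\{1,\dots,\nu\}\to\{1,\dots,N\}$. The vector $\iota u$ has entry $u_p$ at position $\iota(p)$ and zeros elsewhere. Thus $E_\nu=0$ on $\mathcal H_N$ for $N<\nu$. The function $E_\nu$ is unchanged when the entries of $u$ and $v$ are permuted together, and when $(u,v)\to(-u,-v)$. Its Taylor coefficients lie in $\mathcal A$.

**Lemma 3.** *For every $\nu\ge2$, all Taylor coefficients of $E_\nu$ lie in $\overline{\mathfrak L}$.*

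*Proof.* Each coefficient of $E_2$ is a sum over pairs of one even polynomial in the ladder operators of the pair mode. On finitely many levels it is a finite combination of the $T_{n+m,n}$. Lemma 2 therefore settles $\nu=2$.

Assume the claim for $\nu$. Write $e_{ij}=e_i-e_j$ for the difference of two unit vectors, and put

$$F(\xi,\zeta)=\sum_{i\ne j}D(\xi e_{ij},\zeta e_{ij})=\tfrac12E_2\big((\xi,-\xi),(\zeta,-\zeta)\big).$$

We compute $[E_\nu,F]$ from Eq. (6), exchanging $i$ and $j$ in the terms with $\epsilon=-$. Terms in which neither $i$ nor $j$ lies in the image of $\iota$ cancel. The others give, for all $N$ at once,

$$\begin{aligned}
[E_\nu(u,v),F(\xi,\zeta)]={}&\sum_{p\ne q}\big(e^{\xi(v_p-v_q)}-e^{\zeta(u_p-u_q)}\big)\,E_\nu(u+\xi e_{pq},\,v+\zeta e_{pq})\\
&+\sum_{p=1}^\nu\sum_{\sigma=\pm}\big(e^{\sigma\xi v_p}-e^{\sigma\zeta u_p}\big)\,E_{\nu+1}(u+\sigma\xi e_{p,\nu+1},\,v+\sigma\zeta e_{p,\nu+1}).
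\end{aligned}\tag{8}$$

In the second line, $u$ and $v$ are extended by a zero entry.

Let $\Lambda$ be a test functional that vanishes on $\mathfrak L$, and hence on $\overline{\mathfrak L}$. Put $f=\Lambda(E_{\nu+1})$. This is a *polynomial* on $Z_{\nu+1}\times Z_{\nu+1}$, because only finitely many terms of Eq. (6) connect two given levels. By the induction hypothesis, $\Lambda$ annihilates every Taylor coefficient of the left side of Eq. (8) and of its first sum. Therefore

$$\sum_{p=1}^\nu\sum_{\sigma=\pm}\big(e^{\sigma\xi v_p}-e^{\sigma\zeta u_p}\big)\,f(u+\sigma\xi e_{p,\nu+1},\,v+\sigma\zeta e_{p,\nu+1})=0.\tag{9}$$

Exponentials of distinct quadratic forms are linearly independent over the polynomials, as one sees by restricting to generic lines through the origin. The total coefficient of $e^{\xi v_1}$ in Eq. (9) must therefore vanish.

For $\nu\ge3$, the forms $\pm\xi v_p$ and $\pm\zeta u_p$ are all distinct. So

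$$f(u+\xi e_{1,\nu+1},\,v+\zeta e_{1,\nu+1})=0.\tag{10}$$

For $\nu=2$ we have $v_2=-v_1$, and the term $(p,\sigma)=(2,-)$ carries the same exponential. The first arguments of the two terms are $(u_1+\xi,-u_1,-\xi)$ and $(u_1,-u_1-\xi,\xi)$. They differ by a sign and an exchange of the first two entries, and so do the second arguments. The two terms are thus equal, and Eq. (10) holds again.

The arguments in Eq. (10) range over all of $Z_{\nu+1}\times Z_{\nu+1}$. Hence $f=0$. Since $\Lambda$ was arbitrary, the claim holds for $\nu+1$. ∎

*Proof of the Proposition.* Let $\Lambda=\sum_N\Lambda_N$ be a test functional that vanishes on $\mathfrak L$, split according to atom number. Suppose $\Lambda\ne0$, and let $N$ be the largest number with $\Lambda_N\neq0$.

The function $E_N$ vanishes for fewer atoms. The states that enter each matrix element of $\Lambda_N$ are symmetric and have equal parity. Lemma 3 therefore gives

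$$0=\Lambda(E_N(u,v))=2\,N!\,\Lambda_N(D(u,v)).$$

So $\Lambda_N$ annihilates every normally ordered monomial in the ladder operators $b^\dagger,b$ of the $N-1$ relative modes.

On finitely many levels these monomials span all matrices. Indeed, every matrix unit in the occupation basis is a multiple of $(b^\dagger)^\mu:\!e^{-b^\dagger\cdot b}\!:b^{\mu'}$, and this series terminates on each level. Hence $\Lambda_N=0$, a contradiction. ∎

## V. Controlled excitation in an arbitrary window of couplings

Let $\mathcal V$ stand for $\mathcal H$ or $Q$. Let $\mathcal S\subset B(\mathcal V)$ be a strongly closed semigroup containing the identity, and define

$$\mathfrak g(\mathcal S)=\{X\in B(\mathcal V):e^{sX}\in\mathcal S\text{ for all }s\in\mathbb R\}.$$

By the product formulas for $e^{X+Y}$ and $e^{[X,Y]}$, this is a norm-closed real Lie algebra. We will also use that the strong closure of a semigroup is a semigroup, since multiplication is separately continuous.

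**Lemma 4.** *Suppose that*

$$zW_m-\bar zW_{-m}\in\mathfrak g(\mathcal S)\qquad\text{for all }m\in\mathbb Z,\ z\in\mathbb C.\tag{11}$$

*Let $V$ be a unitary preserving each sector, and let $\psi_j,V\psi_j\in\mathcal V$ for $j=1,\dots,r$. Then some $U\in\mathcal S$ satisfies $U\psi_j=V\psi_j$ for all $j$.*

*Proof.* The operators in Eq. (11) generate a real Lie algebra $\mathfrak k$ of skew-Hermitian operators, and $\mathfrak L=\mathfrak k+i\mathfrak k$. So $\mathfrak L$ is closed under adjoints, and its skew-Hermitian elements lie in $\mathfrak g=\mathfrak g(\mathcal S)$.

*Operators within levels.* Let $X\in\mathcal A_0$ be skew-Hermitian and supported on finitely many levels. By the Proposition, some $Y_M\in\mathfrak L_0$ agrees with $X$ up to level $M$. We may replace $Y_M$ by its skew-Hermitian part. The unitaries $e^{sY_M}\in\mathcal S$ commute with $H_0$, so they are isometries of $\mathcal V$. They agree with $e^{sX}$ up to level $M$, and hence converge to it strongly. Thus $X\in\mathfrak g$.

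*Operators between levels.* Let $\phi$ and $\chi$ be oscillator states in one sector, of levels $M$ and $M+2m$ with $m>0$ and $\|\phi\|=1$. Choose $Z\in\mathfrak L_m$ equal to $|\chi\rangle\langle\phi|$ up to level $M$. Then $Z\phi=\chi$ and $Z^*\phi=0$. Put $Y=Z-Z^*\in\mathfrak g$ and $P=|\phi\rangle\langle\phi|$. The previous step gives $iP\in\mathfrak g$, so $\mathfrak g$ contains

$$-[iP,[iP,Y]]=PY+YP-2PYP=|\chi\rangle\langle\phi|-|\phi\rangle\langle\chi|.\tag{12}$$

*Conclusion.* By real linearity and norm closure, the operator in Eq. (12) lies in $\mathfrak g$ for all $\phi,\chi\in\mathcal V$ in a common sector. Let $\mathcal F\subset\mathcal V$ be the finite-dimensional space spanned by the sector components of all $\psi_j$ and $V\psi_j$. Some sector-preserving unitary of $\mathcal F$ maps each $\psi_j$ to $V\psi_j$. Extended by the identity, it is the exponential of a real combination of operators of the form (12). It therefore belongs to $\mathcal S$. ∎

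*Proof of Theorem 1.* Let $\mathcal S$ be the strong closure in $B(Q)$ of the propagators of step functions with values in $I$. We verify Eq. (11) in three steps.

*Reversal of time.* Let $g\in I$. By Dirichlet's theorem on simultaneous approximation, there are times $t_k\to\infty$ at which $e^{-it_kE}\to1$ for every eigenvalue $E$ of $H(g)$. For large $c$, the norm $\|(H(g)+c)^{1/2}\psi\|$ is equivalent to that of $Q$, and the evolution preserves it. Hence $e^{-i(t_k-t)H(g)}\to e^{itH(g)}$ strongly on $Q$. Both directions of time are thus available in $\mathcal S$.

*Continuation to zero coupling.* Fix $t\in[0,\pi]$ and put $G(g)=\Omega_t(g)^{-1}\partial_g\Omega_t(g)$. For $g,g'\in I$,

$$\Omega_t(g)^{-1}\Omega_t(g')=e^{itH(g)}e^{-itH(g')}\in\mathcal S.$$

For $g$ in the interior of $I$ and any real $s$, it follows that

$$e^{sG(g)}=\lim_{n\to\infty}\big[\Omega_t(g)^{-1}\Omega_t(g+s/n)\big]^n\in\mathcal S .$$

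So $G(g)\in\mathfrak g(\mathcal S)$ on an open interval.

By Lemma 1(iii), $G$ is real-analytic on the whole line. Every continuous real-linear functional that vanishes on $\mathfrak g(\mathcal S)$ therefore vanishes on $G(g)$ for all real $g$. By the Hahn–Banach theorem,

$$G(0)=-iJ(t)\in\mathfrak g(\mathcal S),$$

even if $0\notin I$.

*Fourier components.* Comparing matrix elements in Eq. (4) gives

$$W_0=\frac{J(\pi)}{\pi},\qquad W_m=\frac{2im}{\pi}\int_0^\pi e^{-2imt}\big(J(t)-tW_0\big)\,dt\quad(m\ne0).$$

The integrals converge in the norm of $B(Q)$. Hence $zW_m-\bar zW_{-m}$ is a norm limit of real combinations of the $iJ(t)$, which proves Eq. (11). Lemma 4 with $\mathcal V=Q$ now gives part (a).

The propagators are unitary and $Q$ is dense in $\mathcal H$. So Eq. (11) also holds for their strong closure in $B(\mathcal H)$. Lemma 4 with $\mathcal V=\mathcal H$ gives the first statement of part (b).

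Finally, a step function with values in $I$ is a weak-$*$ limit of step functions that take only the two endpoint values. It is also a weak-$*$ limit of smooth $I$-valued functions equal to $g_0$ near both ends. Lemma 1(i) completes the proof. ∎

The theorem has the following consequences for the excitation problem of Ref. [4].

1. The ground state of $H(g_0)$ is even. For every $N$ and $g_0$, including $g_0=0$, it can be transferred to any chosen even eigenstate with population arbitrarily close to one. The norm in part (a) ensures that the final mean energy is also arbitrarily close to that of the target.
2. The target may be the ground state at any other coupling, including the Tonks–Girardeau state or a strongly bound attractive state. The pulse can remain weak and repulsive throughout. This establishes for any number of bosons the kind of preparation found numerically for three fermions in Ref. [7].
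3. Acceleration needs neither strong driving nor a loss of selectivity. Applying part (a) repeatedly gives one drive with values in $I$ that passes as close as desired to a prescribed sequence of even eigenstates of unbounded energy.
4. The action of $V$ on different $\mathcal H_N$ can be chosen independently. One pulse can, for instance, excite the traps containing four atoms and return those containing two, three or five to their initial states.

The error $\varepsilon$ cannot in general be zero. By Lemma 1(i), the states reachable from a given state with $|g|\le\kappa$ in time at most $\kappa$ lie in a compact set. Countably many compact sets cannot cover the unit sphere of an infinite-dimensional sector. This is the familiar obstruction of Ref. [20].

## VI. Resonant pulses and their duration

*Proof of Theorem 2.* Since $e^{-4\pi iH_0}=1$, Lemma 1(ii) and Eq. (4) show that the pulse $\Delta g\sin^2(kt+\varphi)$ has, over a time $4\pi$, the propagator

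$$1-4\pi i\,\Delta g\,\bar H_{k,\varphi}+O(\Delta g^2),\qquad\bar H_{k,\varphi}=\tfrac12W_0-\tfrac14\big(e^{-2i\varphi}W_k+e^{2i\varphi}W_{-k}\big).\tag{13}$$

The propagator of the $l$-th pulse in Eq. (2) therefore converges in norm to $\exp(-i\tau_l\bar H_{k_l,\varphi_l})$ as $\Delta g\to0$.

Let $\mathcal S$ be the strong closure in $B(\mathcal H)$ of the finite products of such exponentials. By the product formula, the bounded operators $X$ with $e^{sX}\in\mathcal S$ for all $s\ge0$ form a convex cone. This cone contains

$$-i\big(\bar H_{k,\varphi}+\bar H_{k,\varphi+\pi/2}\big)=-iW_0.$$

The operator $W_0$ preserves the finite-dimensional levels, so it has a basis of eigenvectors. By the recurrence argument of Section V, the cone also contains $+iW_0$. It therefore contains

$$-i\bar H_{k,\varphi}+\tfrac i2W_0=\tfrac i4\big(e^{-2i\varphi}W_k+e^{2i\varphi}W_{-k}\big)$$

for every $\varphi$, and hence with both signs. This is Eq. (11).

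By Lemma 4, some finite product of the exponentials maps each $\psi_j$ to within $\varepsilon/2$ of $V\psi_j$. For all small $\Delta g$, the pulses (2) then give an error below $\varepsilon$.

For the converse, divide $[0,T]$ into intervals of length at most $4\pi$. Applying Lemma 1(ii) to each and using unitarity gives

$$\|U_g-e^{-iTH_0}\|\le C\,\Delta g\,(1+T).$$

Free evolution keeps a normalized oscillator state at distance $\sqrt2$ from any normalized state orthogonal to it. The stated transfer thus requires $C\Delta g(1+T)\ge\sqrt2-1$. ∎

## VII. Conclusion

A time-dependent contact interaction gives complete approximate control of the relative motion of harmonically trapped one-dimensional bosons, within each sector of atom number and parity. This holds for every atom number and every window of couplings, and it includes control of the energy. The loss of selectivity observed at zero coupling in Ref. [4] is a limitation of a single sinusoidal pulse. A sequence of resonant pulses removes it, in a time of optimal order in the amplitude.

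Our results establish the existence of the pulses. They do not bound how the duration grows with the atom number or the accuracy, and they do not address the long-time energy growth under one periodic drive. The proof uses resonances of high order, and it remains open whether the principal resonance $k=1$ alone suffices in Theorem 2 for all $N$.

## Appendix: Construction of the propagator

We prove Lemma 1 on the unsymmetrized spaces $L^2(X_N)$. All propagators commute with permutations and so restrict to $\mathcal H$.

**Basic estimate.** For a pair $\alpha$, write $L^2(X_N)=L^2(\mathbb R)\otimes\mathcal K_\alpha$, where the first factor is the pair mode. Put $\Gamma_\alpha=\sum_nw_n\langle n|_\alpha$, and let $\Gamma=(\Gamma_\alpha)_\alpha$ map into $\mathcal K=\bigoplus_\alpha\mathcal K_\alpha$. Then $W=\Gamma^*\Gamma$ as a quadratic form.

For $B\subset\mathbb N_0$, let $\Gamma_B$ retain only the terms with $n\in B$. For all real $\lambda$ and all $\eta\ge1$,

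$$\big\|\Gamma_B\,|H_0-\lambda-i\eta|^{-1/2}\big\|^2\le C\,\eta^{-1/3}(1+\min B)^{-1/6}.\tag{A1}$$

To see this, fix $\alpha$ and an energy of the remaining modes. The squared norm on that subspace is, for some real $\mu$,

$$\sum_{n\in B}\frac{w_n^2}{|2n-\mu-i\eta|}\le\Big(\sum_{n\in B}w_n^6\Big)^{1/3}\Big(\sum_n|2n-\mu-i\eta|^{-3/2}\Big)^{2/3}.$$

The sums on the right are $O((1+\min B)^{-1/2})$ and $O(\eta^{-1/2})$, uniformly in $\mu$. Summing over the pairs gives (A1).

Let $\Gamma_L$ be the bounded operator that retains $n\le L$, and put $W^{(L)}=\Gamma_L^*\Gamma_L$. Since $|H_0-i\eta|\le H_0+\eta$, Eq. (A1) implies

$$\big\|(H_0+\eta)^{-1/2}\,W\,(H_0+\eta)^{-1/2}\big\|\le C\eta^{-1/3},\tag{A2}$$

and $W^{(L)}\to W$ in this norm. Thus $W$ is an infinitesimal form perturbation of $H_0$. This gives the stated properties of $H(g)$. It also gives the norm-resolvent convergence $H_0+gW^{(L)}\to H(g)$.

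**Time evolution.** Let $U_g^{(L)}$ be the propagator of $H_0+g(t)W^{(L)}$ on $[0,T]$, where $g$ may be complex and $\|g\|_\infty\le\kappa$. Define $A_L$, with values in $L^2([0,T];\mathcal K)$, and $K_L$, acting on that space, by

$$(A_L\psi)(t)=\Gamma_Le^{-itH_0}\psi,\qquad(K_Lf)(t)=\int_0^t\Gamma_Le^{-i(t-s)H_0}\Gamma_L^*f(s)\,ds.$$

By Duhamel's formula, $f(t)=\Gamma_L\psi(t)$ satisfies $f=A_L\psi-iK_Lgf$. Hence

$$e^{iTH_0}U_g^{(L)}=1-iA_L^*\,g\,(1+iK_Lg)^{-1}A_L.\tag{A3}$$

The phases $e^{-2int}$ are orthogonal on $[0,\pi]$. Therefore $\|A_L\|\le C_T$ and $\|A_{L'}-A_L\|\le C_Tw_{L+1}$ for $L'>L$.

For $K_L$ we use the equivalent norm $\|f\|_\eta=\|e^{-\eta t}f\|_{L^2}$. In this norm, $K_L$ is a restriction of the convolution with Fourier multiplier $-i\Gamma_L(H_0-\lambda-i\eta)^{-1}\Gamma_L^*$. Plancherel's theorem and (A1) give

$$\|K_L\|_\eta\le C\eta^{-1/3},\qquad\|K_{L'}-K_L\|_\eta\le C(L+1)^{-1/12}.$$

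Choose $\eta$ with $C\kappa\eta^{-1/3}\le\frac12$. The inverse in (A3) is then a Neumann series, and $U^{(L)}_g$ converges in operator norm, uniformly for $\|g\|_\infty\le\kappa$. We call the limit $U_g$. It satisfies (A3) with the limits $A$ and $K$. For real $g$ it is unitary. For real step functions it is the product of the exponentials of $H(g)$, by resolvent convergence.

**Proof of (i).** For fixed $L$, the operator $e^{itH_0}W^{(L)}e^{-itH_0}$ is a trigonometric polynomial in $t$ with bounded coefficients. Each Dyson term is therefore a finite sum of fixed operators, multiplied by integrals of $g(t_1)\cdots g(t_n)$ against bounded functions. These integrals converge when $g_k\to g$ weak-$*$, because such a sequence is bounded and its tensor powers converge weak-$*$. The Dyson series and the limit in $L$ both converge uniformly on bounded sets of pulses. This proves (i).

**Proof of (ii).** Expand (A3) to first order. The linear term is $-iA^*gA=-i\int_0^Tg(t)W(t)\,dt$, and the Neumann series bounds the remainder. Shorter pulses are extended by zero to $[0,4\pi]$, so the constants are uniform.

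**Proof of (iii).** By (A3), $\Omega_t(g)$ extends to an entire function of the constant $g$ with values in $B(\mathcal H)$. Its derivative at zero is $-iJ(t)$, where $J(t)=A^*1_{[0,t]}A$. This is a uniform limit of the Lipschitz functions $A_L^*1_{[0,t]}A_L$, so it is norm-continuous on $\mathcal H$.

To pass to $Q$, put $S(g)=(H_0+c)^{1/2}(H(g)+c)^{-1/2}$ and $\rho_s=(H_0+c+s^2)^{-1/2}$. The integral formula for the inverse square root gives

$$S(g)=1+\frac2\pi\int_0^\infty(H_0+c)^{1/2}\rho_s\Big[(1+g\,\rho_sW\rho_s)^{-1}-1\Big]\rho_s\,ds.\tag{A4}$$

Take $|g|<\kappa$ and $c$ large. By (A2), the integrand is analytic in $g$ and has norm at most $C\kappa(c+s^2)^{-5/6}$. It is compact because $\rho_s$ is. Hence $S(g)-1$ is compact and analytic, with norm at most $C\kappa c^{-1/3}<\frac12$.

For real $g$,

$$(H_0+c)^{1/2}\,\Omega_t(g)\,(H_0+c)^{-1/2}=e^{itH_0}S(g)e^{-itH_0}\;\Omega_t(g)\,S(g)^{-1}.$$

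The right side is analytic in $B(\mathcal H)$. Since $\kappa$ is arbitrary, $\Omega_t$ is real-analytic in $B(Q)$ on the whole line. The derivative of the right side at $g=0$ is

$$e^{itH_0}S'(0)e^{-itH_0}-S'(0)-iJ(t).$$

This is norm-continuous in $t$, because $S'(0)$ is compact. Hence $J$ is norm-continuous in $B(Q)$. ∎
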